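\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\val}{\operatorname{val}}
\newcommand{\enter}{\operatorname{enter}}
\newcommand{\leave}{\operatorname{leave}}

\title{Finding a Stable Matching Takes More Comparisons\\ than Verifying One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching can be checked for stability with two comparisons per acceptable pair, whereas the standard way of finding a stable matching sorts the preference lists. We show that every deterministic algorithm needs $\Omega(m\log\log m)$ comparisons in some markets with $m$ acceptable pairs, even if it knows which pairs are acceptable. For lists of length at most $\Delta$, with $\Delta$ at most polylogarithmic in $m$, the worst-case number of comparisons is $\Theta(m\log\Delta)$, so sorting followed by deferred acceptance is optimal. The superlinear bound persists in markets with $n$ agents and $n^{2-o(1)}$ acceptable pairs. This settles the short-list version of a question of Gonczarowski, Nisan, Ostrovsky and Rosenbaum. Their original case of complete lists remains open.
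\end{abstract}

\section{Introduction}

Centralized matching markets usually ask participants for a ranking of their acceptable partners and then run the deferred acceptance algorithm (DA) of \citet{GS}. Producing a ranking is costly, and much of it turns out to be irrelevant. Once a matching is proposed, its stability depends only on how each agent compares the assigned partner with each alternative. A clearinghouse might therefore hope to find a stable matching while asking for little more than these comparisons.

\citet[Open Problem 1.1]{GNOR} ask how many comparisons are needed in the worst case. With $n$ agents on each side and complete lists, $\Omega(n^2)$ are necessary and $O(n^2\log n)$ are sufficient. They point out that no better lower bound is known even for deterministic algorithms. The same gap arises with incomplete lists. If there are $m$ acceptable pairs and no list is longer than $\Delta$, verification takes $O(m)$ comparisons and sorting takes $O(m\log\Delta)$. To our knowledge, no lower bound superlinear in $m$ was known for any class of markets. The usual arguments cannot give one, since there are at most $2^m$ possible outputs and each stable matching has a certificate of linear size.

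We close the gap for short lists. When $\Delta$ is at most a fixed power of $\log m$, every deterministic algorithm needs $\Omega(m\log\Delta)$ comparisons. In particular, finding a stable matching can take $\Omega(m\log\log m)$ comparisons. We obtain the latter bound also in markets with $n$ agents and $n^{2-o(1)}$ acceptable pairs. The construction does not reach complete lists, and we leave that case open.

The proof has two parts. First, we design a decision problem on a ternary tree whose leaves each hold $K$ pieces of data. Its answer can be certified by one piece per leaf, but any deterministic procedure can be forced to read a third of all the pieces. Second, we build a market in which a single rejection chain evaluates the tree. Each leaf becomes a group of agents, and each piece of data is hidden at one of $K$ levels of their lists. Reading a constant fraction of the pieces amounts to sorting a constant fraction of the pairs into $K$ levels.

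\paragraph{Related Literature.}
\citet{NH} prove a quadratic lower bound for finding a stable matching with queries about ranks. \citet{Segal} and \citet{GNOR} obtain quadratic bounds for arbitrary Boolean queries, the latter also for randomized algorithms. These bounds are linear in the number of acceptable pairs, and they do not distinguish finding from verifying. \citet{CL} obtain an extra logarithmic factor when each query returns one bit of a stored list. A comparison is not such a query, so their bound does not apply here.

Sorting is avoidable in two important special cases. If one side's preferences are known, DA with that side proposing uses at most one comparison per pair, and \citet{Bampis} show that it is optimal on every instance. If both sides rank partners by a common weight on pairs, the algorithm of \citet{Preis} finds the stable matching in linear time. Our result shows that neither linear bound extends to general preferences that are unknown on both sides.

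We use several known ideas. The simulation of comparator networks by stable matching is due to \citet{MS} and \citet{Sub}. Our routers are a version of the switches in rotor walks and in the game of \citet{Dohrau}. The three options in Table~\ref{tab:options} come from a familiar partition of the three-dimensional cube into subcubes that no decision tree produces. Iterating small examples of this kind separates partitions from decision trees, as in \citet{Sav}. Finally, answering comparisons by moving items down a binary tree of positions goes back to \citet{BGLY}.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:results} gives the results, and Section~\ref{sec:conclusion} discusses what remains open. Appendix~\ref{app:market} constructs the market, and Appendix~\ref{app:proofs} has the proofs.

\section{The model}\label{sec:model}

A \textbf{market} is a finite bipartite graph whose vertices are men and women and whose edges are the \textbf{acceptable pairs}. We write $n$ for the number of agents, $m$ for the number of acceptable pairs, and $\Delta$ for an upper bound on the degrees. A \textbf{profile} gives each agent a strict order over his or her neighbors, all of whom are preferred to being unmatched. A \textbf{matching} is a set of disjoint acceptable pairs. It is \textbf{stable} if there is no acceptable pair whose members both prefer each other to their assignments. Logarithms are to base two.

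\subsection{Deferred acceptance}

In DA, an unmatched man who has not exhausted his list proposes to the best woman who has not yet rejected him. She keeps the better of him and her current partner, if any, and rejects the other. This is repeated until no such man remains. We rely on two classical facts.
\begin{itemize}
\item DA ends in a stable matching, whatever the order of proposals \citep{GS,MW}.
\item For a given profile, all stable matchings match the same set of agents \citep{GSo,Roth}.
\end{itemize}

\subsection{Comparisons}

An algorithm knows the market but not the profile. In a \textbf{comparison}, it names an agent and two of that agent's neighbors, and learns which is preferred. Comparisons are chosen adaptively, and all other computation is free.

\begin{definition}
The \textbf{complexity} $Q$ of a market is the least $T$ such that some deterministic algorithm finds a stable matching for every profile with at most $T$ comparisons. We write $Q(m,\Delta)$ for the largest complexity of a market with at most $m$ acceptable pairs and degrees at most $\Delta$.
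\end{definition}

Sorting all lists and running DA shows that $Q(m,\Delta)=O(m\log\Delta)$. A given matching can be tested for stability with at most $2m$ comparisons.

\section{The lower bound}\label{sec:results}

Throughout, $K\geq 2$ is a power of two and $k=K-1$.

\subsection{A decision problem on a tree}\label{sec:tree}

Consider the complete ternary tree of depth $k$, with the root at depth zero. The children of an internal node $u$ are $u_0,u_1,u_2$. Each leaf $\ell$ has $K$ \textbf{cells}, each holding a binary word:
\begin{itemize}
\item a \textbf{core cell}, whose word has $K$ bits;
\item a \textbf{side cell} $(\ell,v)$ for each non-root node $v$ on the path from the root to $\ell$, including $\ell$ itself, whose word has as many bits as the depth of $v$.
\end{itemize}
For a non-root node $v$, let $s(v)$ be the bitwise sum modulo two, written $\oplus$, of the words in all cells $(\ell,v)$.

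A node $u$ of depth $j$ has a value $\val(u)$ of $j+1$ bits. If $u$ is not the root, we call the first bit its \textbf{pointer} $a(u)$ and the other $j$ bits its \textbf{mask} $r(u)$. The value of a leaf is its core word. The value of an internal node is given by Table~\ref{tab:options}, where $a_i=a(u_i)$, $r_i=r(u_i)$ and $s_i=s(u_i)$.

\begin{table}[ht]
\centering
\caption{The value of an internal node $u$}\label{tab:options}
\smallskip
\begin{tabular}{ccc}
\toprule
Option & Condition & $\val(u)$\\
\midrule
0 & $a_1=1$ and $a_2=0$ & $s_0\oplus r_1\oplus r_2$\\
1 & $a_0=1$ and $a_2=1$ & $r_0\oplus s_1\oplus r_2$\\
2 & $a_0=0$ and $a_1=0$ & $r_0\oplus r_1\oplus s_2$\\
\bottomrule
\end{tabular}
\end{table}

The three conditions are mutually exclusive. An assignment of words to cells is \textbf{admissible} if one of them holds at every internal node. Notice that option $i$ uses the side word of child $u_i$ and ignores its value.

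\begin{example}
Let $K=2$, so that the root has three leaves. Suppose that a procedure first reads the core cell of $u_0$. An adversary then answers the other two core cells with $a_1=1$ and $a_2=0$. Option 0 holds, so the first reading was wasted and the side cell of $u_0$ must be read as well. Whichever of $s_0,r_1,r_2$ is read last can still give the root either value. Starting with the core cell of $u_1$ or $u_2$ fails in the same way. $\square$
\end{example}

The adversary can do this at every internal node. At each depth, a third of the leaves then have one more cell read.

\begin{lemma}\label{lem:adversary}
Suppose that cells are requested one at a time, in any order. There is a deterministic rule for answering the requests such that, as long as fewer than $K3^k/3$ cells have been requested, the answers extend both to an admissible assignment with root value $0$ and to one with root value $1$.
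\end{lemma}

\subsection{From the tree to a market}

Fix an integer $D\geq K^5$. Let $L=(21\cdot 8^K)^K$, and let $G$ be the least power of two with $G\geq 64K^2 8^K L$. Thus $G=2^{O(K^2)}$. We number the words of each length $1,2,3,\dots$, so that every word has a number between $1$ and $2^K$.

To each leaf we assign $G$ \textbf{blocks}. A block consists of $D$ men and $D$ women, all acceptable to one another, and different blocks are disjoint. A \textbf{configuration} gives each pair inside a block a \textbf{level} in $\{1,\dots,K\}$ and marks some of these pairs as \textbf{live}, with at most one live pair per block and level. The $K$ cells of each leaf are put in a fixed order, specified in Appendix~\ref{app:market}. A configuration \textbf{encodes} an assignment if, whenever the $c$-th cell of a leaf holds the word numbered $y$, the blocks of that leaf contain exactly $Ly$ live pairs of level $c$.

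\begin{lemma}\label{lem:market}
There is a market containing the blocks and a designated woman $w^*$, together with a profile for each configuration, such that the following hold.
\begin{enumerate}
\item The lists of agents outside the blocks do not depend on the configuration. For an agent in a block, each neighbor in the block has the level of their pair, and each other neighbor has a fixed level in $\{0,\dots,K+1\}$, with at most one neighbor at level $0$ or $K+1$. Men prefer lower levels and women prefer higher levels. The order of two neighbors of the same level depends only on their identities and on which of them, if any, forms a live pair with the agent.
\item If the configuration encodes an admissible assignment, then $w^*$ is matched in every stable matching when the root value is $1$, and in none when it is $0$.
\item All degrees are at most $2D$, $m=\Theta(3^kGD^2)$, and $n\leq 2^{O(K^2)}D\log^2 D$.
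\end{enumerate}
\end{lemma}

The main difficulty is that a rejection chain moves through each list in one direction only. It cannot inspect a cell and return to it later, and in the end each leaf rests at a single cell. The options in Table~\ref{tab:options} are compatible with this restriction: we place the side cell after the core cell for children $0$ and $1$, and before it for child $2$. The three children then push one another forward until they stop at exactly the three cells that the valid option uses.

\subsection{The number of comparisons}

\begin{proposition}\label{prop:main}
There is an absolute constant $\gamma>0$ such that, for every power of two $K\geq 2$ and every $D\geq K^5$, the market of Lemma~\ref{lem:market} has complexity
\[
Q\geq \gamma\, m\log K.
\]
\end{proposition}

To see the reason, let the levels be random. A comparison then reveals a constant number of bits about them on average, so learning the level of a pair costs about $\log K$ comparisons. An adversary can postpone choosing the word in a cell until the algorithm has found about half of the pairs at the corresponding level. By Lemma~\ref{lem:adversary}, the algorithm must do this for a third of the cells.

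\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Fix $\alpha>0$. For all sufficiently large $m$ and all $\Delta$ with $64\leq\Delta\leq(\log m)^{\alpha}$,
\[
Q(m,\Delta)=\Theta(m\log\Delta),
\]
where the implied constants depend only on $\alpha$.
\item There are arbitrarily large markets with $m=n^{2-o(1)}$ and $Q=\Omega(m\log\log m)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof of Proposition~\ref{prop:main} uses only whether $w^*$ is matched. Its bound therefore holds already for deciding whether a given agent is matched in the stable matchings. Also, since $2m$ comparisons certify a stable matching, no deterministic algorithm for incomplete lists stays within a constant factor of the shortest certificate when both sides' preferences are unknown.
\end{remark}

\section{Conclusions}\label{sec:conclusion}

Stability is certified by a linear number of comparisons, but a deterministic clearinghouse cannot always find those comparisons at linear cost. In large markets with short lists, it can save at most a constant factor in the worst case over asking every participant for a full ranking.

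Three questions remain. For long lists, there is a gap between $m\log\log m$ and $m\log m$. For complete lists, we do not improve on $\Omega(n^2)$, because our construction needs many disjoint blocks and so has vanishing density. Finally, our adversary reacts to the order in which cells are read, and the proof gives no superlinear bound for randomized algorithms.

\appendix
\section*{Appendix}

\section{Construction of the market}\label{app:market}

We first describe a network traversed by one token, and then turn it into a market. The token will be the man who is currently proposing in DA.

\subsection{Routers, tapes and readers}

A \textbf{router} has incoming arcs and an ordered list of outgoing arcs. On its $t$-th visit, the token leaves by the $t$-th outgoing arc.

Consider an ordered list of cells, each with an ordered list of \textbf{tests}. A test asks whether the word in its cell belongs to a given set, and the same question may be repeated. Each test has a \emph{yes} arc and a \emph{no} arc. To \textbf{open} a test is to send the token along the arc with the correct answer. To \textbf{close} it is to send the token along the other arc. The \textbf{schedule} is the following sequence of events: for each cell in turn, open its tests in order and then close them in reverse order.

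\begin{definition}
A \textbf{tape} for these cells and tests is a network with a distinguished router, its \textbf{clock}, whose exits are the arcs of the tests. When the token is handed to the clock from outside for the $t$-th time, with $t$ at most the length of the schedule, it leaves the network as prescribed by the $t$-th event.
\end{definition}

We obtain tapes from objects that are easier to build.

\begin{definition}
A \textbf{reader} is a network with a distinguished node $H$ and, for each cell $c$:
\begin{itemize}
\item two sequences $\enter(c)$ and $\leave(c)$ of arcs leaving $H$;
\item a set of \textbf{terms}, each labeled by a word;
\item for each test $\sigma$ and term $\tau$ of $c$, a nonempty set $S(\sigma,\tau)$ of arcs ending at $H$.
\end{itemize}
All sets $S(\sigma,\tau)$ are pairwise disjoint. When the token is sent along the arcs of $\enter(c)$ and then those of $\leave(c)$, for each cell $c$ in turn, we require that:
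\begin{enumerate}
\item[(R1)] the token returns to $H$ each time;
\item[(R2)] at the end of $\enter(c)$, for each test $\sigma$ of $c$, exactly one term $\tau$ has had all arcs of $S(\sigma,\tau)$ used, and its label is the word in $c$.
\end{enumerate}
\end{definition}

The \textbf{completion} of a reader is defined as follows. Redirect the arcs of $S(\sigma,\tau)$ to a new router $A(\sigma,\tau)$ with $|S(\sigma,\tau)|$ outgoing arcs. The last of these goes to a new router $B(\sigma,\beta)$, where $\beta\in\{\text{yes},\text{no}\}$ is the answer of $\sigma$ on the label of $\tau$. The others go to $H$. For each $\sigma$ and $\beta$, the router $B(\sigma,\beta)$ has as many outgoing as incoming arcs. Its second outgoing arc is the $\beta$ arc of $\sigma$, and the others go to $H$. Finally, make $H$ a router whose list contains, for each cell $c$ in turn:
\begin{enumerate}
\item the arcs of $\enter(c)$;
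\item for each test $\sigma$ of $c$ in order, one arc to each of $B(\sigma,\text{yes})$ and $B(\sigma,\text{no})$;
\item another such pair of arcs for each test of $c$, in reverse order;
\item the arcs of $\leave(c)$.
\end{enumerate}

\begin{lemma}\label{lem:completion}
The completion of a reader is a tape with clock $H$.
\end{lemma}

\subsection{Internal nodes}

Every node $u$ of the tree gets a tape. Its core cell holds $\val(u)$. For each non-root node $v$ on the path from the root to $u$, it has a side cell holding the sum $\oplus$ of the words in the cells $(\ell,v)$, over the leaves $\ell$ in the subtree of $u$. For $v=u$ this word is $s(u)$, and we call the cell the \emph{own} side cell of $u$. For a leaf, these are the cells of Section~\ref{sec:tree}.

The root has only its core cell, with one test, which asks whether the value is $1$. The cells of a child are ordered like those of its parent, except that the core cell is replaced by
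\[
(\text{core, own side})\ \text{ for } u_0 \text{ and } u_1,
\qquad
(\text{own side, core})\ \text{ for } u_2.
\]
Given the tests of an internal node $u$, we now define the tests of its children and a reader for $u$ made from their three tapes. An arc to a child ends at the clock of that child. Exits of the children go to $H$ unless we say otherwise.

\paragraph{A side cell $c$ of $u$.}
Its word is the sum of the words in the corresponding cells of the children. The terms are the triples $(y_0,y_1,y_2)$ of words of this length, with label $y_0\oplus y_1\oplus y_2$. For each $(\sigma,\tau)$, child $i$ gets a new test asking whether its word equals $y_i$, and $S(\sigma,\tau)$ consists of the three yes arcs. Each of $\enter(c)$ and $\leave(c)$ has one arc to child $i$ for every test in that child's cell.

\paragraph{The core cell $c$ of $u$.}
Option $i$ \emph{uses} the own side cell of child $i$ and the core cells of the other two children. A term consists of an option and a word for each of the three cells it uses, such that the option's condition holds. Its label is given by Table~\ref{tab:options}. For each $(\sigma,\tau)$, each of the three cells gets a new test asking whether its word is the one specified by $\tau$, and $S(\sigma,\tau)$ consists of the three yes arcs. Let $q$ be the number of pairs $(\sigma,\tau)$. Add arbitrary tests until each of the three core cells and three own side cells has $q$ tests. We call these the \emph{word tests}.

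After its word tests, the core cell of child $i$ gets \emph{pointer tests}, all asking whether $a_i=1$. There are $4q$ of them for $i=0,1$ and $6q$ for $i=2$. The yes arcs of the pointer tests of children $0$ and $1$ go to child $2$. For the pointer tests of child $2$, the no arcs go to child $0$ and the yes arcs go to child $1$. The sequence $\enter(c)$ has $5q$, $5q$ and $q$ arcs to children $0$, $1$ and $2$, respectively. The sequence $\leave(c)$ has $q$, $q$ and $7q$.

\begin{lemma}\label{lem:internal}
If the assignment is admissible and the networks of the three children are tapes, then this network is a reader for $u$.
\end{lemma}

A cell has at most $3\cdot 8^K$ terms. The largest number of tests in a cell thus grows by a factor of at most $21\cdot 8^K$ per depth, and never exceeds $L$.

\subsection{Leaves}

The reader of a leaf contains its $G$ blocks and, for each $c\in\{1,\dots,K\}$, two routers $Y_c$ and $N_c$, each with $GD$ outgoing arcs to $H$. Arcs into and out of a block are represented by auxiliary men. The token enters a block when such a man proposes, moves inside it according to DA, and leaves when an auxiliary man is rejected.

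\paragraph{Block men.}
For a man $i$ in a block, add women $z(i,0),\dots,z(i,K)$, where $z(i,c)$ has level $c$. From best to worst, his list is
\[
z(i,0),\ [\text{level }1],\ z(i,1),\ [\text{level }2],\ z(i,2),\ \dots,\ [\text{level }K],\ z(i,K).
\]
Here $[\text{level }c]$ lists, in a fixed order, the block women whose pair with $i$ has level $c$. For $1\leq c\leq K$, a man $p(i,c)$ represents an arc from $H$ to $z(i,c-1)$, and a man $o(i,c)$ represents an arc from $z(i,c)$ to $N_c$. Woman $z(i,c)$ ranks
\[
p(i,c+1)\succ i\succ o(i,c),
\]
omitting men who are not defined. Initially, $z(i,0)$ holds $i$, and $z(i,c)$ holds $o(i,c)$ for $c\geq1$.

\paragraph{Block women.}
For a woman $j$ in a block, add men $h(j,1),\dots,h(j,K+1)$, where $h(j,c)$ has level $c$. She prefers higher levels. Within level $c$, she ranks first the man with whom she forms a live pair of that level, if any. Next comes $h(j,c)$, followed by the other block men of level $c$ in a fixed order. Initially she holds $h(j,1)$. For $c\geq2$, man $h(j,c)$ represents an arc from $H$ to $j$. For $c\leq K$, once rejected by $j$, he represents an arc from $j$ to $Y_c$.

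\paragraph{The reader.}
For the $c$-th cell, $\enter(c)$ consists of the $GD$ arcs $p(i,c)$, and $\leave(c)$ consists of the $GD$ arcs that bring $h(j,c+1)$ to $j$. The terms are the possible words of the cell, each labeled by itself. If $\sigma$ is the $t$-th test and $\tau$ is the word numbered $y$, then $S(\sigma,\tau)$ consists of
\[
\text{arc number } L(y-1)+t \text{ of } Y_c
\qquad\text{and}\qquad
\text{arc number } GD-L(y+1)+t \text{ of } N_c.
\]
These arcs exist and the sets are disjoint, because $1\leq t\leq L$ and $GD\geq L(2^K+1)$.

\begin{lemma}\label{lem:leaf}
If the configuration encodes the assignment, then this network is a reader for the leaf.
\end{lemma}

\subsection{Routers as agents}

The full network is obtained by completing the readers from the leaves up to the root. It remains to replace each router by agents.

A \emph{gate} has two input wires and two output wires, which carry the OR and the AND of the inputs. By \citet{Batcher}, for every $t\geq2$ there is an acyclic network of $O(t\log^2t)$ gates, with no branching of wires, that maps every $t$-bit input containing $b$ ones to $b$ ones followed by zeros. Replace each router by such a network, where $t$ is the maximum of $2$, its in-degree and its out-degree. Incoming arcs become input wires, and outgoing arcs become the first output wires in order. Discard spare input wires, and let spare output wires lead nowhere.

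Each gate is represented by two women $g_1,g_2$, and each wire by a man. Initially, $g_1$ holds the man of the OR output and $g_2$ holds the man of the AND output. Both women rank the men of the input wires in a fixed order, above their initial partners. The man of a wire lists first the woman at its tail. If the wire ends at a gate, he then lists that gate's women $g_1\succ g_2$. If it ends at a woman, he then lists her. A man $h(j,c)$ who represents two consecutive arcs has the concatenated list, with $j$ appearing once.

Finally, add an arc into the root's clock, whose \textbf{starting man} has no woman at the tail. The yes and no arcs of the root's test end at two new women $w^*$ and $w'$, who have no other neighbors.

\section{Omitted proofs}\label{app:proofs}

\paragraph{Proof of Lemma~\ref{lem:adversary}.}
\begin{proof}
Call a leaf \emph{settled} once its core cell has been requested. For an internal node $u$, let $i(u)$ be the index of the first of its children to be settled. Call $u$ settled once all three children are settled and all cells $(\ell,u_{i(u)})$ have been requested. A request settles either no node or a chain $u^1,\dots,u^b$ in which each node is the parent of the preceding one. In particular, $i(u)$ is well defined.

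We maintain two conditions. The value of each settled node is determined by the answers given so far. Moreover, a settled child of $u$ other than $u_{i(u)}$ has the pointer required by option $i(u)$. Hence option $i(u)$ holds when $u$ is settled.

A request that settles no node is answered with zeros. Suppose that a request settles $u^1,\dots,u^b$. The answer can give $u^1$ any value. Indeed, either $u^1$ is a leaf and its core cell is being requested, or the request is for the last missing summand of the side word used by option $i(u^1)$. For $t<b$, node $u^t$ is the last child of $u^{t+1}$ to be settled. Its mask is therefore a summand of $\val(u^{t+1})$, and the other two summands are already determined.

Choose a value for $u^b$ with the required pointer, if one is required. For $t=b-1,\dots,1$, choose for $u^t$ its required pointer and the mask that produces the chosen value of $u^{t+1}$. Then give the answer that produces the chosen value of $u^1$. Both conditions are preserved. If $u^b$ is the root, either value can be chosen for it.

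When the root is settled, so is every node. At that point all $3^k$ core cells have been requested, together with $3^{k-j-1}$ side cells for each of the $3^j$ internal nodes at depth $j$. These cells are distinct, and their number is
\[
3^k+k3^{k-1}\geq K3^k/3.
\]
After fewer requests, the root is not settled. We can then request all remaining cells in any order and choose either value when the root becomes settled. Both resulting assignments are admissible.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:completion}.}
\begin{proof}
A token that uses a redirected arc either returns to $H$ or exits, without entering any other part of the reader. After an exit, it is next handed to $H$. Thus $H$ works through its list in order, and the parts of the reader behave as in the definition.

Fix a test $\sigma$ of a cell $c$. Router $A(\sigma,\tau)$ sends the token to a $B$ router exactly when the last unused arc of $S(\sigma,\tau)$ is used. By (R2), at the end of $\enter(c)$ the $B$ router of the correct answer has been visited once, and the other has not been visited. Neither has yet produced an exit.

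The first pair of arcs from $H$ gives the correct router its second visit and the other router its first. This opens $\sigma$. The second pair gives them their third and second visits, which closes $\sigma$. All later visits lead back to $H$. By the order of the list of $H$, the exits follow the schedule.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:internal}.}
\begin{proof}
We go through the cells $c$ of $u$ in order. Besides (R1) and (R2), we show that at the end of $\leave(c)$ each child has performed exactly the events up to the end of its cell or cells corresponding to $c$.

For a side cell, $\enter(c)$ opens all tests in the three corresponding cells, and $\leave(c)$ closes them. The token always returns to $H$. After $\enter(c)$, the only term with three used yes arcs is the triple of true words.

For the core cell, count each child's events from the start of its two corresponding cells. They are as follows.
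\begin{center}
\begin{tabular}{lcc}
\toprule
 & Children $0$ and $1$ & Child $2$\\
\midrule
Open the core word tests & $(0,q]$ & $(2q,3q]$\\
Open the pointer tests & $(q,5q]$ & $(3q,9q]$\\
Close the pointer tests & $(5q,9q]$ & $(9q,15q]$\\
Close the core word tests & $(9q,10q]$ & $(15q,16q]$\\
Open the own side tests & $(10q,11q]$ & $(0,q]$\\
Close the own side tests & $(11q,12q]$ & $(q,2q]$\\
\bottomrule
\end{tabular}
\end{center}
Counting $\enter(c)$, $\leave(c)$ and the pointer arcs, there are $12q$, $12q$ and $16q$ arcs into the three children. Each is used at most once. Hence no child runs past its two cells, and the token always returns to $H$.

Let $x_i$ be the number of events performed by child $i$ at the end of $\enter(c)$.

\medskip
\noindent\textit{Claim.} The triple $(x_0,x_1,x_2)$ equals $(11q,5q,9q)$ under option 0, $(5q,11q,9q)$ under option 1, and $(5q,5q,q)$ under option 2.
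\medskip

Under option 2, children $0$ and $1$ open their pointer tests along no arcs, which go to $H$. Child $2$ receives the token only $q$ times and does not reach its pointer tests.

Under option 0, child $2$ receives the token at most $q+8q=9q$ times during $\enter(c)$, so it closes no pointer test. Since $a_2=0$, it sends nothing to child $1$. Thus $x_1=5q$, and since $a_1=1$, child $1$ sends the token to child $2$ exactly $4q$ times. Let $f$ be the number of times that child $0$ does so. Then $x_2=5q+f$. Child $2$ has therefore opened $2q+f$ pointer tests, and
\[
x_0=7q+f.
\]
Suppose that $x_0\leq9q$. Child $0$ has then used $x_0-q$ pointer arcs, at most $4q$ of which are no arcs. This gives $f\geq x_0-5q=2q+f$, a contradiction. Hence $x_0>9q$, all pointer arcs of child $0$ have been used, and $f=4q$. It follows that $x_0=11q$ and $x_2=9q$. Option 1 is symmetric, and the claim follows.

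By the claim, each of the three cells used by the valid option has all its word tests opened and none closed. Among the terms of that option, only the one with the true words has three used yes arcs. Any other option shares a core cell with the valid one and requires the opposite pointer there. Its terms specify a wrong word for that cell, so the corresponding yes arcs are unused. This proves (R2).

Finally, let $d_i$ be the number of events in the table that child $i$ has not performed at the end of $\leave(c)$. It equals the number of unused arcs into that child among those counted above. All arcs from $H$ have been used, so $d_0+d_1$ is the number of unused pointer arcs of child $2$. Because the last $q$ events of child $2$ are not pointer events,
\[
d_0+d_1\leq\max\{d_2-q,0\}.
\]
Likewise, $d_2$ is the number of unused yes arcs of pointer tests of children $0$ and $1$, so $d_2\leq d_0+d_1$. As $q\geq1$, we obtain $d_0=d_1=d_2=0$.
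\end{proof}

\paragraph{Proof of Lemma~\ref{lem:leaf}.}
\begin{proof}
We show by induction that, before $\enter(c)$, each block man $i$ is held by $z(i,c-1)$ and each block woman $j$ holds $h(j,c)$. This is true initially.

When $p(i,c)$ arrives, $i$ is rejected and proposes to his block neighbors of level $c$. A woman $j$ whose pair with him is not live rejects him, because she holds $h(j,c)$ or someone better. If $i$ has no live pair at this level, he reaches $z(i,c)$ and displaces $o(i,c)$, so the token goes to $N_c$. If he has a live pair $(i,j)$, it is the only one of this level in the block. Woman $j$ accepts him and rejects $h(j,c)$, so the token goes to $Y_c$.

Let $y^*$ be the number of the true word. At the end of $\enter(c)$, router $Y_c$ has been visited $Ly^*$ times and $N_c$ has been visited $GD-Ly^*$ times. For the term numbered $y$, the first arc of $S(\sigma,\tau)$ has been used if and only if $y\leq y^*$, and the second if and only if $y\geq y^*$. This proves (R2).

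During $\leave(c)$, woman $j$ accepts $h(j,c+1)$. If she rejects $h(j,c)$, the token goes to $Y_c$. Otherwise she rejects her live partner $i$. He is then rejected by his remaining block neighbors of level $c$, reaches $z(i,c)$, and sends the token to $N_c$. This proves (R1) and completes the induction.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:market}.}
\begin{proof}
The acceptable pairs do not depend on the configuration, and Part 1 holds by construction.

For Part 2, run DA as follows. First, all men except the starting man propose to their first choices. These are distinct women, so we obtain the initial partners described in Appendix~\ref{app:market}. Then the starting man proposes, which begins a single rejection chain.

The first man to arrive at a gate displaces the initial partner of $g_1$. If a second man arrives, $g_1$ rejects one of the two, who then displaces the initial partner of $g_2$. Thus, whenever the token is outside a router's sorting network, the used wires are exactly those carrying a one when the used input wires carry ones. After $b$ arrivals, the first $b$ output wires have been used. Each sorting network therefore acts as its router.

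By Lemmas~\ref{lem:completion}--\ref{lem:leaf} and induction from the leaves, the network of the root is a tape. The chain ends at $w^*$ if the root value is $1$, and at $w'$ otherwise. DA then stops at a stable matching. Since all stable matchings match the same agents, Part 2 follows.

For Part 3, block agents have $D+K+1\leq2D$ neighbors, and all other agents have at most four. There are $O(3^k)$ nodes in the tree. Each contributes $O(KL8^K)=O(G)$ arcs, and each leaf contributes a further $O(KGD)$. The total number of arcs is thus $R=O(3^kKGD)$, with $\log R=O(K^2+\log D)$. The number of agents, and the number of acceptable pairs not inside blocks, are both
\[
O(R\log^2R)=O\bigl(3^kGD\,(K^5+K\log^2D)\bigr).
\]
This gives the bound on $n$. Since $D\geq K^5$, the expression is also $O(3^kGD^2)$. The blocks contain exactly $3^kGD^2$ pairs, which gives the bound on $m$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:main}.}
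\begin{proof}
Let $P=GD^2$ be the number of pairs in the blocks of one leaf. By Part 3 of Lemma~\ref{lem:market}, it suffices to show that $Q\geq 3^kP\log K/96$. Suppose that a correct algorithm always makes at most $T<3^kP\log K/96$ comparisons.

Draw the levels of all block pairs independently and uniformly. Write level $c$ as the $\log K$ binary digits of $c-1$, most significant first. We simulate the algorithm while revealing these digits one at a time. A pair is \emph{resolved} when all its digits have been revealed.

Whether a pair is live is decided at the moment it is resolved, as follows. For each leaf and level $c$, the first $P/(2K)$ resolved pairs are not live. When this number is reached, we request the $c$-th cell of the leaf from the rule of Lemma~\ref{lem:adversary} and obtain a word, say the one numbered $y$. Each pair of this leaf and level that is resolved later is declared live if its block has no live pair of level $c$ yet and the leaf has fewer than $Ly$ of them.

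Comparisons by agents outside the blocks, and those involving a neighbor of level $0$ or $K+1$, are answered at once. For any other comparison, regard a fixed level as fully revealed. As long as the revealed digits of one neighbor's level form a prefix of those of the other, and the two are not both complete, reveal the next digit of the shorter string, breaking ties in a fixed way. In the end, either the order of the two levels is known, or they are equal and the block pairs involved are resolved. By Part 1 of Lemma~\ref{lem:market}, the answer is then determined, whatever is later decided about other pairs. In particular, the answers are always consistent with some profile, so at most $T$ comparisons are made.

All decisions depend only on revealed digits, so each new digit is uniform given the past. Of any two consecutive digits revealed for a comparison, at least one extends a strictly shorter string, and such a digit ends the comparison with probability at least $1/2$. The expected number of digits per comparison is therefore at most four. By Markov's inequality, at most $16T$ digits are revealed with probability at least $3/4$.

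For a given leaf and level, the number of pairs has mean $P/K$ and variance at most $P/K$. By Chebyshev's inequality, it is below $3P/(4K)$ with probability at most $16K/P$. The probability that this happens for some leaf and level is at most $16K^23^k/P\leq1/4$. We can thus fix the levels so that at most $16T$ digits are revealed and every leaf has at least $3P/(4K)$ pairs of every level.

When the algorithm stops, at most $16T/\log K$ pairs are resolved. The number of requested cells is at most
\[
\frac{16T}{\log K}\cdot\frac{2K}{P}<\frac{K3^k}{3}.
\]
By Lemma~\ref{lem:adversary}, the words chosen so far extend to two admissible assignments with different root values. For each of them, resolve all remaining pairs in a fixed order. Use the same rule for live pairs, and take any further words from that assignment.

After a cell is requested, at least $P/(4K)$ pairs of its leaf and level remain to be resolved. They lie in at least $G/(4K)\geq L2^K$ blocks, so exactly $Ly$ of them become live. Hence each of the two resulting configurations encodes its assignment.

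Both profiles agree with all answers given to the algorithm, so it returns the same matching on both. By Part 2 of Lemma~\ref{lem:market}, $w^*$ must be matched under one profile and unmatched under the other. This is a contradiction.
\end{proof}

\paragraph{Proof of Corollary~\ref{cor:main}.}
\begin{proof}
We first note that the complexity of a disjoint union of markets is at least the sum of their complexities. Define the remaining complexity of a component as the optimal worst-case number of further comparisons, given the answers so far. Every comparison concerns one component and has a consistent answer that lowers its remaining complexity by at most one. Otherwise, making that comparison first would improve on the optimum. An algorithm cannot stop until all remaining complexities are zero.

For Part 1, the upper bound comes from sorting. For the lower bound, let $K$ be the largest power of two such that $2K^5\leq\Delta$ and $K\leq(\log m)^{1/3}$, and let $D=K^5$. For large $m$ we have $K\geq2$, and the market of Lemma~\ref{lem:market} has degrees at most $\Delta$ and $m_0=2^{O(K^2)}\leq m$ acceptable pairs. By Proposition~\ref{prop:main}, the union of $\lfloor m/m_0\rfloor$ copies has complexity at least $\gamma m\log K/2$. Finally,
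\[
\log K=\Omega(\min\{\log\Delta,\log\log m\})=\Omega(\log\Delta),
\]
because $\log\Delta\leq\alpha\log\log m$.

For Part 2, let $D$ tend to infinity and let $K$ be the largest power of two not exceeding $(\log D)^{1/3}$. Lemma~\ref{lem:market} gives $n=D^{1+o(1)}$ and $m=D^{2+o(1)}$. Hence $m=n^{2-o(1)}$ and $\log K=\Omega(\log\log m)$, and Proposition~\ref{prop:main} applies.
\end{proof}

\end{document}
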